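\documentclass[12pt, leqno]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}{Observation}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\A}{\mathbf{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\res}{{\upharpoonright}}
\DeclareMathOperator{\Lim}{lim}

\begin{document}

\title{First Derived Limits and Countable Sets of Coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Bergfalk's theorem that $\Lim^1\A=0$ if and only if $\Lim^1\A_\kappa=0$ for all infinite $\kappa$. The proof uses no induction on $\kappa$ and no division into cases. It shows directly, in ZFC, that every coherent family of functions indexed by $\omega^\kappa$ is trivial outside a countable set of coordinates.
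\end{abstract}

\section{Introduction}

A homology theory is \emph{additive} if it carries topological sums to direct sums. For strong homology, Marde\v{s}i\'c and Prasolov \cite{MP} found an obstruction to additivity in the derived limits of an inverse system $\A$, which is indexed by $\omega^\omega$ and arises from a countable sum of Hawaiian earrings. The first of these limits is nonzero under the continuum hypothesis \cite{MP}, and zero under the Proper Forcing Axiom \cite{DSV}. A sum of $\kappa$ many earrings leads in the same way to a system $\A_\kappa$ indexed by $\omega^\kappa$. Bannister \cite{Ban} has shown that the groups $\Lim^n\A_\kappa$, $n>0$, are the only obstructions to additivity on locally compact metric spaces of weight at most $\kappa$.

The main theorem of Bergfalk's paper \cite[Theorem 5.1]{Be} says that in degree one the countable case decides all the others: $\Lim^1\A=0$ if and only if $\Lim^1\A_\kappa=0$ for all infinite $\kappa$. Bergfalk and Casarosa \cite{BC} later proved that the corresponding statement can fail in every higher degree.

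The only earlier proof of Bergfalk's theorem known to us is the original one. It is an induction on $\kappa$ consisting of two separate arguments. If $\kappa$ has countable cofinality, a function is assembled from trivializations on countably many intervals, and an $\omega_1$-recursion followed by two pigeonhole steps confines its errors to a small set. If $\kappa$ has uncountable cofinality, two so-called stacked functions are compared with a sequence of trivializations on the initial segments of $\kappa$.

In this note we replace the induction and both of its cases by a single maximal disjoint family (Lemma~\ref{main}). The ingredients come from \cite{Be}. Our function $\phi$ is a special stacked function, and the count that makes its error sets countable is the one in \cite[Lemma 5.3]{Be}. Gluing functions along disjoint error sets, and then repairing a function on the exceptional set, are ideas from the countable cofinality case there. What is new is to apply the gluing to a stacked function. Such a function is available for every $\kappa$ without any hypothesis, and the gluing shows at once that it already trivializes the family outside a countable set. The assumption $\Lim^1\A=0$ is then used once, on that set. As a by-product, we find in ZFC that $\Lim^1\A_\kappa$ is a union of copies of $\Lim^1\A$.

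Section 2 fixes notation and states the one result we quote, the standard cocycle formula for $\Lim^1$. Section 3 derives from it the known description of $\Lim^1\A_\kappa$ by coherent families. Readers familiar with that description will find the whole proof in section 4. Section 5 raises two questions about higher degrees.

\section{Background and Notation}

Let $X$ be a set, and order $\omega^X$ coordinatewise. For $f\in\omega^X$ put
$$I_f=\{(\alpha,i)\in X\times\omega\mid i<f(\alpha)\},$$
and regard $A_f=\bigoplus_{\alpha\in X}\Z^{f(\alpha)}$ as the group of finitely supported functions $I_f\to\Z$. These groups, with the restriction maps $p_{fg}:A_g\to A_f$ for $f\leq g$, form the inverse system $\A_X$. Up to isomorphism it depends only on the cardinality of $X$, and $\A=\A_\omega$. If $x\subseteq X$, we identify each $h\in\omega^x$ with its extension by zeros to $X$. This does not change $I_h$, and $I_{f\res x}=I_f\cap(x\times\omega)$ for all $f\in\omega^X$.

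A \emph{cocycle} is a family $a$ of elements $a_{fg}\in A_f$, one for each pair $f\leq g$, such that
\begin{equation}\label{cocycle}
p_{fg}(a_{gh})=a_{fh}-a_{fg}\qquad\text{whenever }f\leq g\leq h.
\end{equation}
It is a \emph{coboundary} if there are $b_f\in A_f$ with $a_{fg}=p_{fg}(b_g)-b_f$ for all $f\leq g$. By the formula of N\"obeling and Roos, valid for any inverse system of abelian groups, $\Lim^1\A_X$ is the group of cocycles modulo coboundaries \cite[\S 11.5]{Ma}.

We write $\phi=^*\psi$ if the functions $\phi$ and $\psi$ disagree at only finitely many points of their common domain. Finite sets count as countable.

\begin{defin}
A family $\Phi=\langle\phi_f:I_f\to\Z\mid f\in\omega^X\rangle$ is \emph{coherent} if $\phi_f=^*\phi_g$ for all $f$ and $g$. A function $\phi:X\times\omega\to\Z$ \emph{trivializes} $\Phi$ if $\phi=^*\phi_f$ for all $f$. When such a function exists, $\Phi$ is \emph{trivial}.
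\end{defin}

\section{Characterizing $\Lim^1\A_X$}

The following description goes back to \cite{MP}; see \cite{Be} and \cite[\S 2]{BC} for uncountable $X$. We include a proof for completeness.

\begin{lem}\label{char}
$\Lim^1\A_X$ is isomorphic to the group of coherent families indexed by $\omega^X$ modulo the trivial ones. In particular, it vanishes if and only if all such coherent families are trivial.
\end{lem}

\begin{proof}
The formula $(d\Phi)_{fg}=\phi_g\res I_f-\phi_f$ defines a homomorphism $d$ from coherent families to cocycles.

To see that $d$ is onto, let $a$ be a cocycle. For $s=(\alpha,i)$, let $m_s\in\omega^X$ take the value $i+1$ at $\alpha$ and $0$ elsewhere, so that $s\in I_f$ if and only if $m_s\leq f$. Put $\phi_f(s)=a_{m_sf}(s)$ for $s\in I_f$. Applied to $m_s\leq f\leq g$ and evaluated at $s$, equation (\ref{cocycle}) reads $a_{fg}(s)=\phi_g(s)-\phi_f(s)$. Hence $\phi_f=^*\phi_g$ when $f\leq g$. The same follows for arbitrary $f$ and $g$, since $I_f\cap I_g=I_{\min(f,g)}$. So $\Phi$ is coherent and $d\Phi=a$.

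Finally, $d\Phi$ is a coboundary if and only if there are $b_f\in A_f$ such that $\phi_g-b_g$ extends $\phi_f-b_f$ whenever $f\leq g$. As $\omega^X$ is directed, this says that, after finitely many changes to each, the $\phi_f$ are restrictions of one function. That is, it says that $\Phi$ is trivial.
\end{proof}

\section{Reducing $\Lim^1\A_\kappa$ to $\Lim^1\A$}

\begin{thm}[Bergfalk]\label{thm}
For every infinite cardinal $\kappa$, $\Lim^1\A=0$ if and only if $\Lim^1\A_\kappa=0$.
\end{thm}

By Lemma~\ref{char}, we may argue throughout with coherent families. We begin with the easy direction. Given $x\subseteq\kappa$ and a coherent family $\Psi=\langle\psi_h\mid h\in\omega^x\rangle$, extend $\psi_{f\res x}$ by zeros to $I_f$, for each $f\in\omega^\kappa$. The result is a coherent family $\Psi^+$ indexed by $\omega^\kappa$, and any trivialization of $\Psi^+$ restricts to one of $\Psi$. Taking $x=\omega$ gives:

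\begin{obs}\label{easy}
If $\Lim^1\A_\kappa=0$, then $\Lim^1\A=0$.
\end{obs}

The other direction rests on the next lemma, which requires no assumption on $\Lim^1\A$.

\begin{lem}\label{main}
For every coherent $\Phi=\langle\phi_f\mid f\in\omega^\kappa\rangle$ there are a function $\phi:\kappa\times\omega\to\Z$ and a countable $x\subseteq\kappa$ such that each $\phi_f$ disagrees with $\phi$ at only finitely many points outside $x\times\omega$.
\end{lem}

\begin{proof}
Let $c_i\in\omega^\kappa$ be the constant function with value $i+1$. Put
$$\phi(\alpha,i)=\phi_{c_i}(\alpha,i),$$
and for $f\in\omega^\kappa$ let
$$e(f)=\{\alpha<\kappa\mid\phi_f(\alpha,i)\neq\phi(\alpha,i)\text{ for some }i<f(\alpha)\}.$$
Since $\phi_f=^*\phi_{c_i}$, each $i$ contributes only finitely many $\alpha$ to $e(f)$. So every $e(f)$ is countable.

Call a set \emph{bad} if it is an infinite subset of some $e(f)$. By Zorn's lemma, take a maximal family $\mathcal{Y}$ of pairwise disjoint bad sets (possibly empty), and let $x=\bigcup\mathcal{Y}$. Each $e(f)\setminus x$ is finite, since otherwise it could be added to $\mathcal{Y}$. As $I_f$ has only finitely many points above each $\alpha$, it follows that $\phi_f$ disagrees with $\phi$ only finitely often outside $x\times\omega$.

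It remains to see that $x$ is countable. For each $y\in\mathcal{Y}$ choose $f_y$ with $y\subseteq e(f_y)$. The sets $y$ are disjoint, so a single $g\in\omega^\kappa$ satisfies $g\res y=f_y\res y$ for all $y\in\mathcal{Y}$. Within $y\times\omega$, the functions $\phi_g$ and $\phi_{f_y}$ have the same domain and differ only finitely often, so $e(g)$ contains all but finitely many elements of $y$. Thus the countable set $e(g)$ meets every member of the disjoint family $\mathcal{Y}$. Hence $\mathcal{Y}$ is a countable family of countable sets, and $x$ is countable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
In view of Observation~\ref{easy}, assume $\Lim^1\A=0$, and let $\Phi$ be a coherent family indexed by $\omega^\kappa$. Take $\phi$ and $x$ from Lemma~\ref{main}. Replacing $x$ by $x\cup\omega$, we may suppose that $x$ is countably infinite. Then $\A_x\cong\A$, so some $\psi:x\times\omega\to\Z$ trivializes the coherent family $\Phi_x=\langle\phi_h\mid h\in\omega^x\rangle$. For every $f\in\omega^\kappa$ we have
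$$\phi_f=^*\phi_{f\res x}=^*\psi\qquad\text{on }I_f\cap(x\times\omega),$$
and $\phi_f=^*\phi$ on the rest of $I_f$. So the function equal to $\psi$ on $x\times\omega$ and to $\phi$ elsewhere trivializes $\Phi$.
\end{proof}

Lemma~\ref{main} also gives information when $\Lim^1\A\neq 0$.

\begin{cor}\label{union}
For infinite $\kappa$, the group $\Lim^1\A_\kappa$ is a union of direct summands isomorphic to $\Lim^1\A$.
\end{cor}

\begin{proof}
Let $x\subseteq\kappa$ be countably infinite. The homomorphisms $\Psi\mapsto\Psi^+$ and $\Phi\mapsto\Phi_x$ preserve triviality, and $(\Psi^+)_x=\Psi$. The first therefore embeds $\Lim^1\A_x\cong\Lim^1\A$ as a direct summand of $\Lim^1\A_\kappa$. Given a coherent $\Phi$, take $\phi$ and $x$ from Lemma~\ref{main}, again with $x$ infinite. The function equal to $0$ on $x\times\omega$ and to $\phi$ elsewhere trivializes $\Phi-(\Phi_x)^+$, so the class of $\Phi$ lies in the summand determined by $x$.
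\end{proof}

All of the above holds, with the same proofs, for any abelian group of coefficients in place of $\Z$.

\section{Open Problems}

By \cite[Theorem B]{BC}, in the constructible universe $\Lim^n\A=0$ and $\Lim^n\A_{\aleph_{n-1}}\neq 0$ for every $n>1$. The analogues of Theorem~\ref{thm} and Corollary~\ref{union} in those degrees are therefore not theorems of ZFC. We do not know the answers to the following questions.

\begin{enumerate}
\item \textit{Does $\Lim^2\A_{2^{\aleph_0}}=0$ imply that $\Lim^2\A_\kappa=0$ for all $\kappa$?}

Bannister \cite{Ban} asks whether this hypothesis is consistent.

\item \textit{Is there, provably in ZFC, a cardinal $\lambda$ such that, for every $\kappa$, each class in $\Lim^2\A_\kappa$ is the extension by zeros of a class in $\Lim^2\A_x$ for some $x\subseteq\kappa$ of size at most $\lambda$?}

In degree one, the proof of Corollary~\ref{union} gives $\lambda=\aleph_0$.
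\end{enumerate}

\end{document}
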